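\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sm}{\setminus}

\title{Maximal Independent Sets from Zero-sum Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Nie and Spiro showed that a $K_t$-free graph on $n$ vertices can have $n^{\lfloor\frac{(t-2)k}{t-1}\rfloor-o(1)}$ maximal independent sets (MIS's) of size $k$, and that the floor can be dropped when $k\ge 2(t-1)$. Their argument rests on a geometric theorem of Gowers and B.~Janzer. We give a short self-contained proof, with the same error terms, by applying the pigeonhole principle to tuples of integer vectors with sum zero. We also give direct proofs of their upper bounds for triangle-free graphs with $k\le 4$.
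\end{abstract}

\section{Introduction}

An independent set in a graph is a \emph{maximal independent set}, or MIS, if every vertex outside it has a neighbor in it. Miller and Muller~\cite{MiMu} and Moon and Moser~\cite{MoMo} showed that a graph on $n$ vertices has at most $3^{n/3}$ MIS's. For triangle-free graphs, Hujter and Tuza~\cite{HT} lowered this to $2^{n/2}$. Nielsen~\cite{N} instead prescribed the size of the sets, and found that there are at most $(n/k)^k$ MIS's of size $k$.

He, Nie and Spiro~\cite{HNS} imposed both kinds of restriction at once. Following them, write $m_t(n,k)$ for the largest number of MIS's of size $k$ among all $K_t$-free graphs with $n$ vertices. Their main result is the following lower bound, which we state with the explicit error term that they obtain.

\begin{thm}[{\cite[Theorem 1.4]{HNS}}]\label{thm:main}
Fix integers $k\ge 1$ and $t\ge 3$.
\begin{enumerate}
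\item[(a)] We have
\[m_t(n,k)\ge n^{\floor{\frac{(t-2)k}{t-1}}}e^{-O(\sqrt{\log n})},\]
and $m_3(n,k)=\Omega(n^{\floor{k/2}})$.
\item[(b)] If $k\ge 2(t-1)$, then
\[m_t(n,k)\ge n^{\frac{(t-2)k}{t-1}}e^{-O(\sqrt{\log n})}.\]
If $k\ge 4$, then $m_3(n,k)=\Omega(n^{k/2})$.
\end{enumerate}
\end{thm}

To our knowledge, the only previous proof for $t\ge4$ is the original one, which has two layers. The first is a theorem of Gowers and B.~Janzer~\cite{GJ} extending the Ruzsa--Szemer\'edi construction~\cite{RS}. It is proved by sampling points on a high-dimensional sphere, deleting points that lie too close together, and estimating the probability that several points have approximately prescribed inner products. The second layer combines complements of the resulting graphs in a blowup governed by a fractional matching of a hypergraph.

In this paper we replace both layers with a single construction. The vertices are integer vectors, the MIS's are $k$-tuples with sum zero, and two vertices are adjacent when their inner product differs from a prescribed value. Maximality comes from one identity, the count comes from the pigeonhole principle, and cliques are excluded by restricting the supports of the vectors. The proof uses no outside results.

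Several of the ingredients have appeared before. Gowers and Janzer use the fact that inner products force a vector to equal a given linear combination of others. Applying the pigeonhole principle to lengths of lattice vectors is Behrend's idea~\cite{B}. Abboud, Lewi and Williams~\cite{ALW} turn a zero-sum condition into pairwise conditions in essentially the way we do, in their reduction from $k$-SUM to $k$-Clique. Finally, our supports follow the disjoint edges and tight cycles of~\cite{HNS}.

He, Nie and Spiro also showed that Theorem~\ref{thm:main} has the correct order when $t=3$ and $k\le4$, and we reprove this as well. Their \emph{comatching} of order $n$ is obtained from $K_{\floor{n/2},\ceil{n/2}}$ by deleting $\floor{n/2}$ disjoint edges.

\begin{thm}[{\cite[Theorem 1.6]{HNS}}]\label{thm:triangle}
If $n\ge 8$, then $m_3(n,2)=\floor{n/2}$, with the comatching as the only extremal graph. Furthermore, $m_3(n,3)=\Theta(n)$ and $m_3(n,4)=\Theta(n^2)$.
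\end{thm}

The original proof for $k=3$ passes to a random tripartite structure and analyzes an auxiliary forest of neighborhoods. We use a local argument in the graph itself, which also lowers the upper bound from $1728n$ to $8n$. The upper bounds for $k=3,4$ also follow from later work of Calbet~\cite{C} on intersecting families of MIS's.

Section~\ref{sec:con} contains the whole proof of Theorem~\ref{thm:main}. Sections~\ref{sec:two} and~\ref{sec:three} prove Theorem~\ref{thm:triangle}. In Section~\ref{sec:end} we observe that our construction, applied to other linear relations, disproves the main conjecture of~\cite{HNS}.

\textbf{Notation.} A $k$-MIS is an MIS with $k$ vertices, and $[m]=\{1,\dots,m\}$. The \emph{Gram matrix} of a tuple of vectors $(x_1,\dots,x_k)$ is the matrix $(\ip{x_i}{x_j})_{i,j}$, and the tuple is \emph{zero-sum} if $x_1+\dots+x_k=0$. Implied constants may depend on anything fixed independently of $n$. A star together with $k-1$ isolated vertices shows that $m_t(n,k)\ge1$ for all $n\ge k$, so in asymptotic statements we may take $n$ large.

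\section{Constructions}\label{sec:con}

We first turn zero-sum tuples into MIS's.

\begin{lem}\label{lem:gram}
Let $\cX$ be a finite set of zero-sum $k$-tuples of real vectors, all with the same Gram matrix $(g_{ij})$. Let $V_i$ be the set of vectors occurring in position $i$. Define a graph $G$ on the disjoint union of $V_1,\dots,V_k$ by joining $x\in V_i$ to $y\in V_j$ whenever $i\ne j$ and $\ip{x}{y}\ne g_{ij}$. Then every tuple in $\cX$ is a $k$-MIS of $G$.
\end{lem}

\begin{proof}
A tuple $(x_1,\dots,x_k)\in\cX$ is independent by definition. Suppose that $y\in V_i$ has no neighbor in it, so that $\ip{y}{x_j}=\ip{x_i}{x_j}$ for all $j\ne i$. Summing over $j\ne i$ and using $\sum_{j\ne i}x_j=-x_i$ gives $\ip{y}{x_i}=\ip{x_i}{x_i}=g_{ii}$. We also have $\ip{y}{y}=g_{ii}$, since $y\in V_i$. Hence $\|y-x_i\|^2=g_{ii}-2g_{ii}+g_{ii}=0$, and $y=x_i$.
\end{proof}

Vectors with disjoint supports are orthogonal, and this lets us control the cliques of $G$.

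\begin{lem}\label{lem:sets}
Fix a list $S_1,\dots,S_k$ of $s$-element sets with union $[m]$, where $s\ge1$ and repetitions are allowed. If no $t$ members of the list pairwise intersect, then
\[m_t(n,k)\ge n^{k-m/s}e^{-O(\sqrt{\log n})}.\]
When $t=3$, we have $m_3(n,k)=\Omega(n^{k-m/s})$.
\end{lem}

\begin{proof}
Our vectors are $m\times d$ matrices, viewed as elements of $\mathbb{R}^{md}$. Given a finite set $Q$ of integers, build a tuple $(x_1,\dots,x_k)$ as follows. Make $x_i$ zero outside the rows in $S_i$, which leaves $ksd$ entries to fill in total. At each of the $md$ positions, fill all but the last of the available entries with arbitrary elements of $Q$, and choose the last one so that the sum at that position is zero. This produces a set $\cZ$ of zero-sum tuples with
\[|\cZ|=|Q|^{(ks-m)d}.\]

Let $\cX$ be a largest subset of $\cZ$ with a common Gram matrix, and let $G$ be the graph from Lemma~\ref{lem:gram}. If $S_i\cap S_j=\emptyset$, then $\ip{x}{y}=0=g_{ij}$ for all $x\in V_i$ and $y\in V_j$, so no edge joins these parts. Each part is independent, and hence $G$ is $K_t$-free. If every $|V_i|\le n/k$, we can reach exactly $n$ vertices by adding new vertices with neighborhood $V_1$. These lie in no triangle and have a neighbor in every tuple of $\cX$, so $m_t(n,k)\ge|\cX|$. It remains to choose $Q$ and $d$.

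For general $t$, take $Q=[q]$. Each of the $sd$ entries that we fill in $x_i$ ranges within $[q]$ or within $\{-(k-1)q,\dots,0\}$, so $|V_i|\le (kq)^{sd}$. All inner products are integers of absolute value at most $sd(kq)^2$, so at most $(3sdk^2q^2)^{k^2}$ Gram matrices occur. Set
\[d=\ceil{\sqrt{\log n}},\qquad q=\floor{k^{-1}(n/k)^{1/(sd)}}.\]
Then $|V_i|\le n/k$ and $\log q=\frac{\log n}{sd}+O(1)$. Thus $q^{sd}=ne^{-O(\sqrt{\log n})}$ and $dq=e^{O(\sqrt{\log n})}$, giving
\[|\cX|\ge\frac{(q^{sd})^{k-m/s}}{(3sdk^2q^2)^{k^2}}\ge n^{k-m/s}e^{-O(\sqrt{\log n})}.\]

For $t=3$, take $Q=\{-1,1\}$. Each row now belongs to one or two of the sets $S_i$. In the first case it is zero in every matrix, and in the second it is filled with two opposite $\pm1$ vectors. Therefore $|V_i|\le 2^{sd}$, and $\ip{x_i}{x_j}=-d|S_i\cap S_j|$ for $i\ne j$. These values also determine $\ip{x_i}{x_i}=-\sum_{j\ne i}\ip{x_i}{x_j}$, so $\cX=\cZ$. With $d=\floor{s^{-1}\log_2(n/k)}$ we get $|V_i|\le n/k$ and $|\cX|=(2^{sd})^{k-m/s}=\Omega(n^{k-m/s})$.
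\end{proof}

The two parts of the theorem correspond to taking points and taking arcs of a cycle. The pairing argument for arcs is the one in Katona's cycle method~\cite{K}, and is also used in~\cite{HNS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $r=t-1$. For (a), let $S_i=\{\ceil{i/r}\}$. No singleton is listed more than $r$ times, so Lemma~\ref{lem:sets} applies with $s=1$ and $m=\ceil{k/r}$. The exponent is $k-\ceil{k/r}=\floor{(t-2)k/(t-1)}$.

For (b), let $S_i=\{i,i+1,\dots,i+r-1\}$, with elements and indices taken modulo $k$. Suppose that $r+1$ of these arcs pairwise intersect. After rotating we may assume that one of them is $S_0$, and then each is $S_j$ for some integer $-r<j<r$. Two of these $r+1$ integers are congruent modulo $r$, so they differ by exactly $r$. But $S_j$ and $S_{j+r}$ are disjoint because $k\ge2r$, a contradiction. Thus Lemma~\ref{lem:sets} applies with $s=r$ and $m=k$, and the exponent is $k-k/r=(t-2)k/(t-1)$.
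\end{proof}

\section{The case $t=3$ and $k=2$}\label{sec:two}

We now turn to upper bounds, starting with the first assertion of Theorem~\ref{thm:triangle}. Each of the $\floor{n/2}$ deleted edges of a comatching is a 2-MIS, so the following suffices.

\begin{prop}\label{prop:two}
Let $G$ be a triangle-free graph on $n\ge8$ vertices with at least $\floor{n/2}$ MIS's of size $2$. Then it has exactly $\floor{n/2}$ of them, and $G$ is a comatching.
\end{prop}

\begin{proof}
Suppose first that $\{x,y\}$ and $\{x,z\}$ are distinct 2-MIS's. Then $y\sim z$. Any further non-neighbor of $x$ would form a triangle with $y$ and $z$, so $W=V(G)\sm\{x,y,z\}$ equals $N(x)$. It is therefore an independent set, of size at least five. Any third 2-MIS must then consist of a vertex $w\in W$ and one of $y,z$, say $y$. In that case $y$ is adjacent to all of $W\sm\{w\}$, and so $z$ is adjacent to none of $W\sm\{w\}$. This rules out a fourth 2-MIS, contradicting $\floor{n/2}\ge4$.

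Hence the 2-MIS's are disjoint, and there are exactly $\floor{n/2}$ of them, say $\{a_i,b_i\}$. Given two such pairs, each vertex of one has a neighbor in the other, so they are joined by a perfect matching. Choose the labels so that $a_1\sim b_i$ and $b_1\sim a_i$ for all $i\ge2$. For distinct $i,j\ge2$, the vertices $a_i,a_j$ have the common neighbor $b_1$, so $a_i\not\sim a_j$ and hence $a_i\sim b_j$. Thus $a_i\sim b_j$ whenever $i\ne j$. Now any two of the $a_i$ have a common neighbor, as do any two of the $b_i$, so these vertices induce a comatching.

If $n$ is odd, the remaining vertex has a neighbor in every pair, and by symmetry we may assume it is adjacent to $a_1$. For each $j\ge2$ it is then not adjacent to $b_j$, so it is adjacent to $a_j$. It follows that it is not adjacent to $b_1$ either, and $G$ is again a comatching.
\end{proof}

\section{The cases $t=3$ and $k=3,4$}\label{sec:three}

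\begin{prop}\label{prop:three}
For all $n$, we have $m_3(n,3)\le 8n$.
\end{prop}

\begin{proof}
Let $G$ be a triangle-free graph on $n$ vertices. If $\{u,v,y\}$ and $\{u,v,z\}$ are distinct 3-MIS's, then $y\sim z$. Consequently, each pair of vertices lies in at most two 3-MIS's.

Start with the family of all 3-MIS's. Whenever some vertex lies in between one and eight of the remaining sets, discard those sets. At most $8n$ sets are discarded in this way, so assume for contradiction that a nonempty family $\cF$ survives. Every vertex covered by $\cF$ lies in at least nine members, and the bound on pairs gives the following property.
\begin{itemize}
\item[$(*)$] If $u$ is covered by $\cF$ and $X$ is a set of at most four other vertices, then some member of $\cF$ contains $u$ and avoids $X$.
\end{itemize}

\begin{claim}\label{cl:one}
No vertex has two neighbors in a member of $\cF$.
\end{claim}

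\begin{proof}
Suppose that $I=\{u,v,w\}\in\cF$ and that $x$ is adjacent to $v$ and $w$. By $(*)$, some $A\in\cF$ contains $u$ and avoids $v,w,x$. Each vertex of $A\sm\{u\}$ is adjacent to $v$ or $w$ by the maximality of $I$, so it is not adjacent to $x$. The maximality of $A$ now forces $x\sim u$.

Thus $x$ is adjacent to all of $I$. As every vertex outside $I$ has a neighbor in $I$ and there are no triangles, $N(x)=I$. However, applying $(*)$ to a vertex of $A\sm\{u\}$ gives a member of $\cF$ avoiding $I\cup\{x\}$, and this set is not maximal.
\end{proof}

Take any $I=\{u,v,w\}\in\cF$. Choose $A\in\cF$ containing $u$ and avoiding $v,w$, and let $a\in A$ be a neighbor of $w$. Then $a\notin I$, and $a\not\sim v$ by Claim~\ref{cl:one}. Next choose $B\in\cF$ containing $v$ and avoiding $u,w,a$, and let $b\in B$ be a neighbor of $a$. Then $b\ne v$, so $b\notin I$.

We have $b\not\sim v$ since $B$ is independent, and $b\not\sim w$ since $abw$ is not a triangle. We also have $b\not\sim u$ by Claim~\ref{cl:one}, since $b$ already has the neighbor $a$ in $A$. This contradicts the maximality of $I$.
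\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Section~\ref{sec:two} settles $k=2$, and Theorem~\ref{thm:main} gives the lower bounds for $k=3,4$. Proposition~\ref{prop:three} is the upper bound for $k=3$. Removing a vertex $v$ from a 4-MIS leaves a 3-MIS of the graph obtained by deleting $v$ and its neighbors. So each vertex lies in at most $8n$ MIS's of size $4$, and $m_3(n,4)\le 2n^2$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

He, Nie and Spiro conjectured that $m_t(n,k)=O(n^{(t-2)k/(t-1)})$ whenever $k\ge2(t-1)$ \cite[Conjecture 7.1]{HNS}. Replacing the zero-sum condition by other linear relations shows that this is false.

\begin{prop}\label{prop:rank}
Fix a $K_t$-free graph $F$ on $[k]$ and a $k\times k$ integer matrix $M$ of rank $\rho$. Suppose that $M_{ii}\ne0$ for all $i$, and that $M_{ij}=0$ whenever $i\ne j$ and $ij\notin E(F)$. Then $m_t(n,k)\ge n^{k-\rho}e^{-O(\sqrt{\log n})}$.
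\end{prop}

\begin{proof}
Fix a basis $w_1,\dots,w_{k-\rho}$ of $\ker M$ consisting of integer vectors. For $z_1,\dots,z_{k-\rho}\in[q]^d$, put $x_i=\sum_\ell w_\ell(i)z_\ell$. This gives $q^{(k-\rho)d}$ distinct tuples, each satisfying $\sum_jM_{ij}x_j=0$ for every $i$. Their entries are integers of absolute value at most $Cq$ for a constant $C\ge1$, so only $(dq)^{O(1)}$ Gram matrices occur. Keep the tuples with the most common one, and define $G$ as in Lemma~\ref{lem:gram}, but with edges between $V_i$ and $V_j$ only when $ij\in E(F)$. Then $G$ is $K_t$-free and $|V_i|\le(3Cq)^d$.

Each tuple that we kept is independent. If $y\in V_i$ has no neighbor in it, then $y-x_i$ is orthogonal to $x_j$ for all $j\in N_F(i)$. It is therefore orthogonal to $x_i$, which lies in their span. Since $\|y\|=\|x_i\|$, this forces $y=x_i$. To finish, take $d=\ceil{\sqrt{\log n}}$ and $q=\floor{(n/k)^{1/d}/(3C)}$, and add vertices and count as in Lemma~\ref{lem:sets}.
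\end{proof}

For example, let $F$ be the Clebsch graph, that is, the Cayley graph of $\mathbb{F}_2^4$ generated by the four unit vectors and the all-ones vector. It is triangle-free, since two distinct generators sum to a vector of weight 2 or 3. A character of weight $h$ is an eigenvector of the adjacency matrix $A_F$ with eigenvalue $4-2h+(-1)^h$, which equals $1$ for the ten characters of weight 1 or 2. So $A_F-I$ has rank $6$, and
\[m_3(n,16)\ge n^{10-o(1)},\]
whereas the conjecture predicts $O(n^8)$.

Moreover, for all large $k$, Codenotti, Pudl\'ak and Resta~\cite{CPR} constructed a triangle-free graph $F$ on $k$ vertices for which $A_F-2I$ has real rank $O(k^{3/4})$; see \cite[Theorem A.1]{BLS} for this formulation. Hence there is an absolute constant $c$ such that, for every fixed large $k$,
\[m_t(n,k)\ge m_3(n,k)\ge n^{k-ck^{3/4}-o(1)}.\]
The conjecture therefore fails for every $t\ge3$ once $k$ is large enough.

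These examples are modeled on known results about guessing games. There, the counterpart of our zero-sum tuples is the fractional clique cover strategy of Christofides and Markstr\"om~\cite{CM}, and Cameron, Dang and Riis~\cite{CDR} beat that strategy using low-rank matrices on triangle-free graphs. It would be interesting to know the smallest $k\ge 4$ for which $m_3(n,k)$ is not $O(n^{k/2})$. By Theorem~\ref{thm:triangle} and the Clebsch graph, it lies between $5$ and $16$.

\end{document}
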